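\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}

\begin{document}

\title[The Kashiwara-Vergne conjecture and a beta integral]
{The Kashiwara-Vergne conjecture and a matrix beta integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1978, Kashiwara and Vergne conjectured that a certain pair of equations for
the Campbell-Hausdorff series can be solved for every finite-dimensional Lie
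algebra. Alekseev and Meinrenken proved this in 2005, using Kontsevich's graph
integrals, and showed that the solution can be taken to be a universal
convergent Lie series.

We give a short, self-contained proof of their theorem. It has two steps.
(1) The first equation follows from the monodromy of a linear differential
equation with three regular singular points. (2) The second equation follows
from the Jacobian of the monodromy map. This Jacobian reduces to the determinant
of a matrix beta integral, which is evaluated by integration by parts, as in
Wallis' formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\g$ be a finite-dimensional real Lie algebra. Duflo \cite{du} showed that
the symmetrization map $S(\g)\to U(\g)$ becomes multiplicative on invariants
once it is corrected by the square root of the Jacobian of the exponential map.
Kashiwara and Vergne \cite{kv} deduced this, together with its extension to
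germs of invariant distributions, from a conjectural property of the series
\[ \Phi(x,y)=\log(e^xe^y). \]
The property is the existence of two functions $\beta^1,\beta^2$ satisfying
Equations \eqref{eq:KV1} and \eqref{eq:KV2} below. The first equation is easy
to solve on its own. The difficulty is to satisfy the second, a trace identity,
at the same time.

After the solvable case \cite{kv} and the quadratic case \cite{ve}, the general
conjecture was proved by Alekseev and Meinrenken \cite{am}. Their argument
starts from a theorem of Torossian \cite{to}, which rests on Kontsevich's
integrals over configuration spaces \cite{ko}. Alekseev and Torossian \cite{at}
then obtained formal solutions from Drinfeld associators \cite{dr}. Alekseev,
Enriquez and Torossian \cite{aet} made these solutions explicit, and proved
convergence for the Knizhnik-Zamolodchikov (KZ) associator. In \cite{aet} the
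trace identity comes from the pentagon equation, by way of cabling identities
for braid groups and a vanishing theorem for the cohomology of cyclic words.
The formal equations can also be reached through the Goldman-Turaev Lie
bialgebra, by combining \cite{an} with \cite{akkn}, or through the double
shuffle relations for multiple zeta values \cite{km}.

In this paper we prove the theorem of \cite{am}, including universality and
convergence, by a direct calculation with the equation
\begin{equation}\label{eq:ode}
\Psi'(\zeta)=\Psi(\zeta)A(\zeta),\qquad
A(\zeta)=\frac{1}{2\pi i}\Big(\frac{x}{\zeta+i}+\frac{y}{\zeta-i}\Big).
\end{equation}
For the solution normalized at infinity, the monodromies around $-i$ and $i$
are $e^X$ and $e^Y$, where $X$ is conjugate to $x$, $Y$ is conjugate to $y$,
and $e^Xe^Y=e^{x+y}$. Differentiating this relation in the radial direction
gives the first equation. The second equation amounts to a formula for the
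Jacobian of the map $F(x,y)=(X,Y)$. Our main point is that this Jacobian can be
computed by hand: up to Jacobians of the exponential map, it is the determinant
of
\begin{equation}\label{eq:K}
K=\frac1\pi\int_{-\infty}^{\infty}\Ad_{\Psi(t)}\,\frac{dt}{1+t^2}.
\end{equation}
Integration by parts raises the power of $1+t^2$ in the denominator, and in the
limit the integral concentrates at $t=0$. This gives $\det K$ as an infinite
product, and the Duflo factor appears through Euler's product for the sine.

Several ingredients are taken from earlier work. Up to normalization, $F$ is
the automorphism attached to the KZ associator in \cite{aet}; its description
by holonomies is in \cite{an}. The value of its Jacobian, and the idea of
taking real parts at the end, are also in \cite{aet}. The passage from an
automorphism to $\beta^1,\beta^2$ by means of the Euler derivation is due to
\cite{at}. The formula for $\det K$ belongs to the known family of product
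formulas for determinants of periods \cite{va,ls,te,st}, where difference
equations in the exponents are a standard tool. What we have not found in the
literature is the use of this determinant to prove the trace identity. It takes
the place of the graph integrals, the pentagon equation and the cohomology
computations. No result of the papers just mentioned is assumed below. Besides
calculus, we use only textbook facts on free Lie algebras and Ado's theorem.

Section \ref{sec:review} fixes the terminology for Lie series and states the
theorem. In Section \ref{sec:mon} we construct $F$ and compute its Jacobian,
and in Section \ref{sec:proof} we deduce the two equations. The appendix
contains the proofs of two routine convergence lemmas.\\

\noindent{\bf Notational conventions.}
Traces and determinants of functions of $\ad_x$ are taken on $\g$. We write
$\Ad_g u=gug^{-1}$, and $s^r=\exp(r\log s)$ for a scalar $s$ and an algebra
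element $r$. Functions on $\g^2$ are understood as germs at the origin. The
logarithm of a germ with value $1$ at the origin is the branch vanishing there.

\section{Statement of the Kashiwara-Vergne conjecture}\label{sec:review}

\subsection{Preliminaries}
Let $\A$ be the algebra of formal series $f=\sum_w f_w\,w$ with complex
coefficients, where $w$ runs over the words in two non-commuting letters $x,y$.
Let $|w|$ be the length of $w$, and let $E$ be the \emph{Euler derivation},
$Ew=|w|\,w$. Let $\Delta$ be the coproduct for which $x,y$ are primitive. We
recall three facts \cite[Chapters 1 and 3]{re}. The Lie series are the
primitive elements of $\A$. Their exponentials are the \emph{group-like}
elements, that is, the series $g$ with constant term $1$ and
$\Delta g=g\otimes g$. Finally, every Lie series satisfies the
Dynkin-Specht-Wever formula
\begin{equation}\label{eq:dsw}
f=\sum_{|w|\ge1}\frac{f_w}{|w|}\,[w],
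\end{equation}
where $[w]$ is the iterated bracket of the letters of $w$.

For $\eps>0$, the series for which
\[ \|f\|_\eps=\sum_w|f_w|\,\eps^{|w|} \]
is finite form a Banach algebra $\A_\eps$. Its group-like elements form a
group, since the inverse of such an element is obtained by reversing all words
and changing the signs of $x,y$. If $u,v$ are elements of norm at most $\eps$
in a unital Banach algebra, then $f\mapsto f(u,v)$ is a homomorphism on
$\A_\eps$ with $\|f(u,v)\|\le\|f\|_\eps$.

We call $f$ \emph{convergent} if it lies in some $\A_\eps$. If in addition $f$
has no constant term, then $\|f\|_\eps\to0$ as $\eps\to0$. Hence convergence is
preserved when such series are substituted into a convergent series, in
particular by $\exp$ and $\log$. It is also preserved by $E$. The following
inverse function theorem is proved in the appendix.

\begin{lemma}\label{lem:inv}
Let $X,Y$ be convergent Lie series with linear terms $x,y$ respectively. For
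every convergent Lie series $\alpha$ there is a convergent Lie series $\beta$
with $\beta(X,Y)=\alpha$.
\end{lemma}

By \eqref{eq:dsw}, the degree $n$ part of a convergent Lie series is a
combination of iterated brackets whose coefficients have total absolute value
at most $D^n$, for some constant $D$. Such a series is therefore \emph{strongly
convergent} in the sense of \cite{am}. For every finite-dimensional complex Lie
algebra $\g$ it defines a $\g$-equivariant analytic map $\g^2\to\g$ near the
origin, vanishing at the origin. If its coefficients are real, the same holds
for real Lie algebras.

\subsection{The Kashiwara-Vergne equations}
For a function $\beta\colon\g^2\to\g$, let
$\p_x\beta,\p_y\beta\in\operatorname{End}(\g)$ be the two partial derivatives.

\begin{theorem}[Alekseev-Meinrenken]\label{th:main}
There are convergent Lie series $\beta^1,\beta^2$ with real coefficients such
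that, for every finite-dimensional real Lie algebra $\g$ and all $(x,y)$ near
the origin of $\g^2$,
\begin{equation}\label{eq:KV1}
(1-e^{-\ad_x})\beta^1+(e^{\ad_y}-1)\beta^2=x+y-\log(e^ye^x),
\end{equation}
\begin{multline}\label{eq:KV2}
\tr\big(\ad_x\circ\,\p_x\beta^1+\ad_y\circ\,\p_y\beta^2\big)\\
=\frac12\tr\Big(\frac{\ad_x}{e^{\ad_x}-1}+\frac{\ad_y}{e^{\ad_y}-1}
-\frac{\ad_z}{e^{\ad_z}-1}-1\Big),
\end{multline}
where $z=\Phi(x,y)$.
\end{theorem}

This is the conjecture in its original form, called version III in \cite{am}.
For its equivalent geometric forms, and for its consequences for invariant
distributions and Lie algebra cohomology, see \cite{kv,am}.

\begin{remark}
Our signs are those of \cite{kv}, as quoted in \cite{aet}. The arXiv text of
\cite{am} has a minus sign in front of the left side of \eqref{eq:KV2}, which
is a misprint. Indeed, if Lie series $\beta^j$ with quadratic terms
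$\lambda_j[x,y]$ solve \eqref{eq:KV1}, then comparing terms of degrees two and
three gives $\lambda_2-\lambda_1=-\frac1{12}$. Both sides of \eqref{eq:KV2}, as
written here, then have quadratic term $-\frac1{12}\tr(\ad_x\ad_y)$.
\end{remark}

\section{The monodromy map and its Jacobian}\label{sec:mon}

\subsection{The monodromy map}
We first consider \eqref{eq:ode} for functions with values in $\A_\eps$. A
solution which is group-like at one point is group-like everywhere, because
$\Delta\Psi$ and $\Psi\otimes\Psi$ both solve $H'=H\,\Delta(A)$. Two group-like
solutions differ by a constant group-like factor on the left. The local
solutions at the singular points are given by the method of Frobenius, which is
recalled in the appendix.

\begin{lemma}\label{lem:frob}
Let $r\in\C x+\C y$, and let $B(s)\in\C x+\C y$ be holomorphic for $|s|<1$. For
all small $\eps$, the equation $d\Psi/ds=\Psi\,(r/s+B(s))$ has a solution
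$s^rh(s)$, where $h\colon\{|s|<\frac12\}\to\A_\eps$ is holomorphic with
group-like values, and $h(0)=1$.
\end{lemma}

Put $c=(x+y)/2\pi i$. Applying the lemma with $s=\zeta+i$, $s=\zeta-i$ and
$s=1/\zeta$, and fixing a small $\eps$, we obtain solutions of \eqref{eq:ode}
of the form
\begin{equation}\label{eq:local}
(\zeta+i)^{x/2\pi i}\,h_1(\zeta+i),\qquad
(\zeta-i)^{y/2\pi i}\,h_2(\zeta-i),\qquad
\zeta^c\,h(1/\zeta).
\end{equation}
Let $\Omega$ be the simply connected domain obtained from $\C$ by removing the
two rays $\pm i\,[1,\infty)$. Define a group-like solution $\Psi$ on $\Omega$,
and a constant $S\in\A_\eps$, by
\begin{equation}\label{eq:ends}
\Psi(t)=|t|^c\,h(1/t)\quad(t<-2),\qquad
\Psi(t)=S\,t^c\,h(1/t)\quad(t>2).
\end{equation}
Choose branches of the first two solutions in \eqref{eq:local} on $\Omega$.
Then $\Psi$ is obtained from them by left multiplication with group-like
constants $g_1,g_2\in\A_\eps$ respectively. Set
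\begin{equation}\label{eq:XY}
X=g_1\,x\,g_1^{-1},\qquad Y=g_2\,y\,g_2^{-1}.
\end{equation}
These are convergent Lie series with linear terms $x,y$.

\begin{proposition}\label{prop:mon}
We have $e^Y=S\,e^{(x+y)/2}$ and $e^{-X}=S\,e^{-(x+y)/2}$. Consequently,
\begin{equation}\label{eq:mon}
e^Xe^Y=e^{x+y}.
\end{equation}
\end{proposition}

\begin{proof}
Continue $\Psi$ along the real axis from $-3$ to $3$, and back to $-3$ along
the upper half of the circle $|\zeta|=3$. By \eqref{eq:ends}, this multiplies
$\Psi$ on the left by $Se^{\pi ic}=Se^{(x+y)/2}$. On the other hand, the loop
can be shrunk to a small positive circle around $i$, joined to $-3$ within
$\Omega$. By \eqref{eq:local}, the multiplier is therefore
$g_2e^yg_2^{-1}=e^Y$. Using the lower half circle instead, we go once around
$-i$ in the negative direction, and find $Se^{-(x+y)/2}=e^{-X}$. Eliminating
$S$ gives \eqref{eq:mon}.
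\end{proof}

\subsection{The derivative of the monodromy}
Now let $\g$ be a finite-dimensional complex Lie algebra. By Ado's theorem we
may regard $\g$ as a Lie algebra of matrices. Substituting small elements
$x,y\in\g$ into the series above, we obtain matrices which depend
holomorphically on $(x,y)$. In particular,
\[ F\colon\g^2\to\g^2,\qquad F(x,y)=(X,Y) \]
is a holomorphic germ whose derivative at the origin is the identity. Put
\[ a=\frac{\ad_x}{2\pi i},\qquad b=\frac{\ad_y}{2\pi i}. \]
Since $\Psi(0)=e^l$ for a convergent Lie series $l$, the operator
$\Ad_{\Psi(0)}=e^{\ad_l}$ preserves $\g$. By \eqref{eq:ode}, the same then
holds for $\Ad_{\Psi(t)}$ for all real $t$, and the restriction
$P(t)=\Ad_{\Psi(t)}|_\g$ satisfies
\begin{equation}\label{eq:P}
P'(t)=P(t)\Big(\frac{a}{t+i}+\frac{b}{t-i}\Big).
\end{equation}
We take $x,y$ so small that $\|a\|,\|b\|,\|c\|\le\frac14$. Gronwall's
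inequality then gives $P(t)=O(|t|^{1/2})$ as $t\to\pm\infty$, so the integral
\eqref{eq:K} defines an operator $K\in\operatorname{End}(\g)$. Recall that the
derivative of the exponential map is given by
\[ \delta(e^u)\,e^{-u}=R(u)\,\delta u,\qquad R(u)=\frac{e^{\ad_u}-1}{\ad_u}. \]

\begin{lemma}\label{lem:der}
Let $\xi\in\g$, and let $\delta$ be the derivative with respect to $(x,y)$ in
the direction $(-\xi,\xi)$. Then $R(Y)\,\delta Y=K\xi$.
\end{lemma}

\begin{proof}
We have $\delta c=0$ and $\delta A(t)=\xi/(\pi(1+t^2))$. Hence \eqref{eq:ode}
gives
\[ \big(\delta\Psi\,\Psi^{-1}\big)'=\Psi\,\delta A\,\Psi^{-1}
=\frac{P(t)\xi}{\pi(1+t^2)}. \]
Since $h(0)=1$ for all $(x,y)$, we have $\delta h\,h^{-1}=O(1/|t|)$ at $s=1/t$,
while $\Ad_{|t|^c}=O(|t|^{1/2})$. By \eqref{eq:ends}, it follows that
$\delta\Psi\,\Psi^{-1}$ tends to $0$ as $t\to-\infty$, and to
$\delta S\,S^{-1}$ as $t\to+\infty$. Thus $\delta S\,S^{-1}=K\xi$. Finally,
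$\delta S\,S^{-1}=\delta(e^Y)e^{-Y}$ by Proposition \ref{prop:mon}, because
$\delta(x+y)=0$.
\end{proof}

\subsection{A matrix beta integral}
For $|u|<1$, let
\[ \varphi(u)=\sum_{n=1}^\infty\Big(\log\Big(1+\frac un\Big)-\frac un\Big). \]
This function has real Taylor coefficients and vanishes to second order at $0$.
Euler's product for the sine says that
\begin{equation}\label{eq:sine}
\varphi(u)+\varphi(-u)=\log\frac{\sin\pi u}{\pi u}.
\end{equation}

\begin{proposition}\label{prop:beta}
The determinant of $K$ is
\[ \det K=2^{\tr(a+b)}\,\det P(0)\,
\exp\tr\big(\varphi(-a)+\varphi(-b)-\varphi(-a-b)\big). \]
\end{proposition}

\begin{proof}
For integers $m,n\ge0$ with $m+n\ge2$, put
\[ I_{m,n}=\int_{-\infty}^\infty\frac{P(t)\,dt}{(t+i)^m(t-i)^n}. \]
Let $m+n\ge1$. Then $P(t)(t+i)^{-m}(t-i)^{-n}$ vanishes at $\pm\infty$, so its
derivative has integral zero. By \eqref{eq:P}, this is the first of the two
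relations
\[ I_{m+1,n}\,(m-a)+I_{m,n+1}\,(n-b)=0,\qquad
I_{m,n+1}-I_{m+1,n}=2i\,I_{m+1,n+1}. \]
The second comes from $(t+i)-(t-i)=2i$. Together they give
\begin{align*}
I_{m+1,n}\,(m+n-a-b)&=-2i\,I_{m+1,n+1}\,(n-b),\\
I_{m,n+1}\,(m+n-a-b)&=2i\,I_{m+1,n+1}\,(m-a).
\end{align*}
Use the first line with $m=n-1$ and the second with $m=n$, and take
determinants. For $n\ge1$ we obtain
\begin{multline}\label{eq:rec}
\det I_{n,n}\ \det(2n-1-a-b)\ \det(2n-a-b)\\
=\det I_{n+1,n+1}\ \det\big(4(n-a)(n-b)\big).
\end{multline}
The numbers $\nu_n=\int_\R(1+t^2)^{-n}dt$ satisfy the scalar case $a=b=0$ of
this recursion, namely $(2n-1)\,2n\,\nu_n=4n^2\,\nu_{n+1}$. Put
$K_n=I_{n,n}/\nu_n$, so that $K_1=K$, and write $D_k(u)=\det(1-u/k)$. Then
\eqref{eq:rec} becomes
\[ \det K_n\ D_{2n-1}(a+b)\,D_{2n}(a+b)=\det K_{n+1}\ D_n(a)\,D_n(b), \]
and hence
\[ \det K=\det K_{N+1}\
\frac{\prod_{n=1}^ND_n(a)\,D_n(b)}{\prod_{k=1}^{2N}D_k(a+b)}. \]
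Now let $N\to\infty$. The probability measures $\nu_n^{-1}(1+t^2)^{-n}dt$
concentrate at $t=0$, and the contribution of $|t|\ge\eta$ to $K_n$ is
exponentially small for every $\eta>0$. Thus $K_{N+1}\to P(0)$. With
$H_N=\sum_{n=1}^N1/n$, the definition of $\varphi$ gives
\[ \prod_{n=1}^ND_n(u)=\exp\big(\tr\varphi(-u)-H_N\tr u+o(1)\big) \]
for $u=a,\,b,\,a+b$. Since $H_{2N}-H_N\to\log2$, the formula follows.
\end{proof}

In dimension one, this is Cauchy's form of the beta integral. Note that the
proof does not require $a$ and $b$ to commute.

\subsection{The Jacobian formula}
Let $\chi(u)=\tr\ad_u$. For functions on $\g^2$, write $f_1\equiv f_2$ if
$f_1-f_2$ is a linear combination of $\chi(x)$ and $\chi(y)$ with constant
coefficients. Since $\chi$ vanishes on brackets, $\chi(l)\equiv0$ for every
convergent Lie series $l$. In particular $\log\det P(0)\equiv0$. Moreover
$\chi(X)=\chi(x)$ and $\chi(Y)=\chi(y)$, so the relation $\equiv$ is preserved
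by composition with $F$ and with $F^{-1}$. It is also preserved by the Euler
vector field on $\g^2$, which we again denote by $E$.

\begin{theorem}\label{th:jac}
The Jacobian of $F$ satisfies
\[ \log\det dF\equiv\tr\big(\varphi(a+b)-\varphi(a)-\varphi(b)\big). \]
\end{theorem}

\begin{proof}
Put $j(u)=\det R(u)$. By \eqref{eq:XY}, $j(X)=j(x)$ and $j(Y)=j(y)$.
Differentiating $e^{\Phi(u,v)}=e^ue^v$ in $u$ gives
$R(\Phi)\,\p_u\Phi=R(u)$. Hence the map $G(u,v)=(\Phi(u,v),v)$ has Jacobian
$j(u)/j(\Phi(u,v))$.

By \eqref{eq:mon}, $G\circ F$ is the map $(x,y)\mapsto(x+y,Y)$. Take $(x+y,y)$
as coordinates on the source; this change of variables has determinant $1$. The
derivative of $G\circ F$ is then block triangular, and by Lemma \ref{lem:der}
its diagonal blocks are $1$ and $R(Y)^{-1}K$. The chain rule gives
\[ \det dF=\frac{j(x+y)}{j(x)\,j(y)}\ \det K. \]
We have $R(x)=e^{\ad_x/2}\sin(\pi a)/(\pi a)$, so \eqref{eq:sine} shows that
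\[ \log j(x)\equiv\tr\big(\varphi(a)+\varphi(-a)\big), \]
and similarly for $y$ and $x+y$. Now insert Proposition \ref{prop:beta}.
\end{proof}

\section{The Jacobian formula implies the KV conjecture}\label{sec:proof}
We now prove Theorem \ref{th:main}. We first construct a pair of complex Lie
series, and then take real parts.

\subsection{The first equation}
The series $\alpha^k=(Eg_k)\,g_k^{-1}=R(\log g_k)\,E(\log g_k)$, $k=1,2$, are
convergent Lie series. By Lemma \ref{lem:inv}, there are convergent Lie series
$\beta^1,\beta^2$ such that
\begin{equation}\label{eq:beta}
\beta^k(X,Y)=\alpha^k.
\end{equation}
They do not depend on $\g$. From $e^X=g_1e^xg_1^{-1}$ and
$e^Y=g_2e^yg_2^{-1}$ we find
\[ E(e^X)=Xe^X+[\alpha^1,e^X],\qquad E(e^Y)=Ye^Y+[\alpha^2,e^Y]. \]
Apply $E$ to \eqref{eq:mon}, and multiply by $e^{-X}$ on the left and by
$e^{-Y}$ on the right. The result is
\[ X+(e^{-\ad_X}-1)\alpha^1+Y+(1-e^{\ad_Y})\alpha^2=e^{-X}(x+y)\,e^X. \]
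Since $x+y=\log(e^Xe^Y)$, the right side equals $\log(e^Ye^X)$. This is
\eqref{eq:KV1} with $(X,Y)$ substituted for $(x,y)$. The substitution is an
automorphism of $\A$, so \eqref{eq:KV1} holds as an identity of Lie series.

\subsection{The second equation}
Let $\g$ be a finite-dimensional complex Lie algebra. Write $T(\beta)$ for the
left side of \eqref{eq:KV2}, and consider the vector field
$V=([\beta^1,x],[\beta^2,y])$ on $\g^2$. Its divergence is
\[ \dv V=\chi(\beta^1)+\chi(\beta^2)-T(\beta)\equiv-T(\beta). \]
By \eqref{eq:XY}, $EX=X+[\alpha^1,X]$ and $EY=Y+[\alpha^2,Y]$. In view of
\eqref{eq:beta}, this says that $F$ carries the vector field $E$ to $E+V$. For
a constant holomorphic volume form $\omega$, we therefore have
$F^*(L_{E+V}\,\omega)=L_E(F^*\omega)$. Since $\dv E$ is constant, this reads
\[ (\dv V)\circ F=E\log\det dF. \]
Put $\psi(v)=v\,\frac{d}{dv}\,\varphi(v/2\pi i)$. Theorem \ref{th:jac} now
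gives
\[ T(\beta)\circ F\equiv
\tr\big(\psi(\ad_x)+\psi(\ad_y)-\psi(\ad_{x+y})\big). \]
The right side does not change if we replace $x$, $y$ and $x+y$ by $X$, $Y$ and
$\Phi(X,Y)$, because the first two are conjugate to $x,y$ and the third equals
$x+y$. Composing with $F^{-1}$, we obtain
\begin{equation}\label{eq:cx}
T(\beta)\equiv\tr\big(\psi(\ad_x)+\psi(\ad_y)-\psi(\ad_z)\big),\qquad
z=\Phi(x,y).
\end{equation}

\subsection{Linear terms and real parts}
Delete the multiple of $x$ from the linear term of $\beta^1$, and the multiple
of $y$ from the linear term of $\beta^2$. This does not affect \eqref{eq:KV1}.
It changes $T(\beta)$ by a combination of $\chi(x)$ and $\chi(y)$, so it does
not affect \eqref{eq:cx} either. Now $T(\beta)$ has no linear term. Neither has
the right side of \eqref{eq:cx}, since $\psi(v)=O(v^2)$. The two sides differ
by a linear function, and so they are equal.

Finally, replace all coefficients of $\beta^1,\beta^2$ by their real parts. The
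results are again convergent Lie series, and they still solve the real equation
\eqref{eq:KV1}. Given a real Lie algebra $\g$, apply the equality \eqref{eq:cx}
to $\g\otimes\C$ at real points $(x,y)$, and take its real part. The left side
becomes $T$ of the new series. On the right side, $\psi$ is replaced by its
even part, because its even Taylor coefficients are real and its odd ones are
purely imaginary. By \eqref{eq:sine}, this even part is
\[ \frac v2\,\frac{d}{dv}\log\frac{\sinh(v/2)}{v/2}
=\frac12\Big(\frac{v}{e^v-1}+\frac v2-1\Big). \]
The term linear in $v$ contributes a multiple of $\chi(x)+\chi(y)-\chi(z)=0$,
and the remaining terms give the right side of \eqref{eq:KV2}. This proves
Theorem \ref{th:main}.\qed

\begin{remark}
Up to a linear term, $\varphi(u)$ equals $-\log\Gamma(1+u)$. Thus Theorem
\ref{th:jac} recovers the Gamma function formula of \cite{aet} for the
Jacobian. If $\g$ is real and unimodular, then at real points it gives
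\[ |\det dF|=\frac{j(x+y)^{1/2}}{j(x)^{1/2}\,j(y)^{1/2}}. \]
The square roots in Duflo's formula thus arise because $\Gamma(1+u)$ and
$\Gamma(1-u)$ are complex conjugates for imaginary $u$.
\end{remark}

\appendix
\section{Two convergence lemmas}

\begin{proof}[Proof of Lemma \ref{lem:inv}]
Write $X=x+p$ and $Y=y+q$, where $p,q$ start in degree at least two. On the
closed set of pairs of Lie series $u,v\in\A_\eps$ of norm at most $2\eps$,
consider the map
\[ (u,v)\mapsto\big(x-p(u,v),\ y-q(u,v)\big). \]
We have $\|p(u,v)\|_\eps\le\|p\|_{2\eps}=O(\eps^2)$. A word of length $n$ has
Lipschitz constant at most $n(2\eps)^{n-1}$ on this set, so $p$ has Lipschitz
constant $O(\eps)$. The same holds for $q$. For small $\eps$ the map is
therefore a contraction of the set into itself, and its fixed point satisfies
$X(u,v)=x$, $Y(u,v)=y$. The substitution $f\mapsto f(X,Y)$ is an automorphism
of $\A$, since it preserves terms of lowest degree. Its inverse must be
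$f\mapsto f(u,v)$, and we take $\beta=\alpha(u,v)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:frob}]
The equation for $h$ is $sh'+[r,h]=s\,hB$. Writing $B=\sum B_ks^k$ and
$h=\sum h_{(k)}s^k$ with $h_{(0)}=1$, it becomes
\[ (k+\ad_r)\,h_{(k)}=\sum_{l=0}^{k-1}h_{(k-1-l)}\,B_l,\qquad k\ge1. \]
Take $\eps$ so small that $\|r\|_\eps\le\frac14$ and
$\sum_l2^{-l-1}\|B_l\|_\eps\le\frac12$. Then $k+\ad_r$ has an inverse of norm
at most $2$ on $\A_\eps$, and induction gives $\|h_{(k)}\|_\eps\le2^k$. Hence
$h$ is holomorphic for $|s|<\frac12$. Both $\Delta h$ and $h\otimes h$ solve
\[ sH'+[\Delta r,H]=s\,H\,\Delta(B),\qquad H(0)=1. \]
This equation determines the Taylor coefficients of $H$ recursively, because
$\ad_{\Delta r}$ raises degrees and so $k+\ad_{\Delta r}$ is invertible for
$k\ge1$. Thus $\Delta h=h\otimes h$. Since $r$ and $B$ have no constant terms,
the constant term of $h(s)$ is $1$, and $h(s)$ is group-like.
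\end{proof}

\end{document}
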